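\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\trsp}{^{\mathsf{T}}}
\newcommand{\td}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{Assumptions}{Assumptions}

\begin{document}

\title{Identification of independent sources from nonlinear mixtures with orthogonal Jacobian columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In independent mechanism analysis one observes a nonlinear mixture of $d$ independent sources, and the Jacobian of the mixing map is assumed to have orthogonal columns. It has been an open question whether the observed law determines the sources outside exceptional cases. We prove that it does in every dimension $d\ge3$. The change of variables formula is treated as an equation for the demixing map, with coefficients given by the observed density. Under an explicit condition on principal curvatures it reduces algebraically to a gradient system, whose solution is fixed by finitely many values at one point. A count of compatibility conditions then shows that an open and dense set of mixing maps is globally identifiable, even from the density on an arbitrarily small open set. When the curvature condition also holds, the reconstruction is generically Lipschitz stable. An explicit family of identifiable mixtures is given for any smooth positive source densities on the line, Gaussian ones included. In dimension two, identification from local data always fails.
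\end{abstract}

\section{Introduction}

The recovery of independent sources from their mixture is a basic task in signal processing and in representation learning. One observes the law of $X=f(S)$, where $S$ has independent components and the invertible map $f$ is unknown. The sources are sought up to their order and to a reparametrization of each of them. Linear mixtures are identifiable when at most one source is Gaussian \cite{Comon}, whereas general nonlinear mixtures are not \cite{HP}. Uniqueness can be restored by observing auxiliary variables \cite{HST,Khemakhem}. When a single law is available, the class of mixing maps has to be restricted; see \cite{Forre} for a recent account.

\emph{Independent mechanism analysis}, introduced by Gresele, von K\"ugelgen, Stimper, Sch\"olkopf and Besserve \cite{Gresele}, requires the columns of the Jacobian $Df$ to be orthogonal. This class is infinite-dimensional, and it has been proposed as an explanation for the behaviour of variational autoencoders \cite{Reizinger}. The article \cite{Gresele} shows that the constraint excludes the classical spurious solutions, and leaves identifiability open. The closest results are due to Buchholz, Besserve and Sch\"olkopf \cite{Buchholz}. They obtain identifiability in the subclass of conformal maps, which is finite-dimensional for $d\ge3$. In the full class they rule out deformations that are analytic in a parameter and fixed near the boundary. They also note that rotation invariant laws are not identifiable, so that some models must be excluded. Other global results assume local isometry \cite{Horan}, a sparse Jacobian \cite{Zheng}, or analytic mixtures of sources whose densities have kinks \cite{Manring}. To our knowledge, it was not known whether a typical mixture with orthogonal Jacobian columns is identifiable.

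Our approach in Sections \ref{sec:rec} and \ref{sec:ode} is taken from inverse problems with internal data. To recover elastic moduli from displacement fields, Bal, Bellis, Imperiale and Monard \cite{BBIM} regard the model equation as an overdetermined system for the parameters. They solve it algebraically for the full gradient of the unknowns, under a pointwise invertibility condition, and obtain uniqueness and stability by integration along curves. They also observe that the redundancy of the system imposes compatibility conditions on the data. Here the observed density plays the role of the internal measurement. The gradient system is nonlinear, and its initial values are not measured. A count of similar conditions on jets is what allows us to determine them.

The main result, Theorem \ref{thm:generic}, states that identifiability holds for an open and dense set of models whenever $d\ge3$. Competing models need not be close to the true one, nor regular at the boundary. For the proof, we use the classical theory of orthogonal coordinates \cite{Darboux}, the vectorial Ribaucour transformation \cite{LM,DFT} and the dimension theory of semialgebraic sets \cite{BCR}. The presence of wave equations in this problem was noticed in \cite{Buchholz}.

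The paper is organized in the following way.
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item Section \ref{sec:prelim} defines the model. In Section \ref{sec:rec} the gradient system is derived and its invertibility condition is discussed, together with the planar case.
\item Section \ref{sec:ode} integrates this system. This gives uniqueness and stability from values at one point, and an explicit identifiability criterion for bounded sources.
\item Generic identifiability is proved in Section \ref{sec:generic}.
\item Section \ref{sec:stab} combines the two arguments into a stability estimate involving the density alone.
\item Finally, Section \ref{sec:example} presents identifiable mixtures supported on the whole space.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Each source is assumed to have a smooth positive density on an open interval, bounded or not. Replacing a source by its image under its distribution function preserves the orthogonality of the columns of $Df$. We may therefore take $S$ uniform on $Q=(0,1)^d$, the unknown source laws being absorbed in $f$.

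A \emph{model} is a smooth diffeomorphism $f$ from $Q$ onto an open set $\Omega\subset\R^d$ such that $\partial_if\cdot\partial_jf=0$ for $i\ne j$. It is \emph{identifiable} if every model $g$ for which $g(S)$ and $f(S)$ have the same law is of the form $g=f\circ\sigma$, with $\sigma$ a symmetry of the cube. We denote by $\cM$ the set of models that extend to smooth embeddings of $\overline Q$, with the topology of $C^\infty(\overline Q)$.

If $p$ is the density of $f(S)$, then $u=f^{-1}$ satisfies
\begin{equation}\label{eq:main}
\nabla u_i\cdot\nabla u_j=0\quad(i\ne j),\qquad |\det Du|=p .
\end{equation}
Given a positive function $p$, any solution of \eqref{eq:main} on an open set is called a \emph{demixing} of $p$. Demixings are smooth unless otherwise stated. The \emph{frame} of $u$ is the orthogonal matrix $E$ with columns $e_i=\nabla u_i/|\nabla u_i|$, and its \emph{axes} are the unordered lines $\R e_i$. Equation \eqref{eq:main} is invariant under $u\mapsto Tu$ for $T$ in the group $\cT$ of maps
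\[
s\mapsto(a_is_{\pi(i)}+b_i)_{1\le i\le d},\qquad \pi\text{ a permutation},\quad \textstyle\prod_i|a_i|=1 .
\]
We call $f$ \emph{identifiable from local data} if every demixing of $p$ on a connected open subset of $\Omega$ is the restriction of $Tf^{-1}$ for some $T\in\cT$.

\begin{lemma}\label{lem:axes}
{\rm(i)} If two $C^2$ demixings $u,v$ of $p$ on a connected open set have the same axes at every point, then $v=Tu$ for some $T\in\cT$.

{\rm(ii)} If $f$ is identifiable from local data and $\Omega$ is the interior of its closure, then $f$ is identifiable. The condition on $\Omega$ holds when $f\in\cM$ or $\Omega=\R^d$.
\end{lemma}

\begin{proof}
(i) The permutation matching the axes is locally constant, so we may assume that $\nabla v_i=a_i\nabla u_i$. In the local coordinates $u$, the function $v_i$ depends on $u_i$ only, and so does $a_i$. Since $\prod_i|a_i|=1$, each $a_i$ is constant.

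(ii) Let $g$ be a model with the same law. The connected open set $g(Q)$ lies in the support $\overline\Omega$, hence in $\Omega$. On this set, which has probability one, $g^{-1}$ is a demixing of $p$ and thus equals $Tf^{-1}$. It follows that $T$ preserves the uniform law on $Q$. Hence $T$ is a symmetry of the cube and $g=f\circ T^{-1}$.
\end{proof}

Let $u$ be a demixing and write $\partial_i$ for differentiation in the local coordinates $s=u(x)$. Put $H_i=1/|\nabla u_i|$ and $\beta_{ij}=\partial_iH_j/H_i$ for $i\ne j$. Every orthogonal coordinate system of Euclidean space satisfies the Lam\'e equations \cite{Darboux}: for distinct indices,
\begin{equation}\label{eq:lame}
\partial_je_i=\beta_{ij}e_j,\qquad \partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad
\partial_i\beta_{ij}+\partial_j\beta_{ji}+\sum_{l\ne i,j}\beta_{li}\beta_{lj}=0 .
\end{equation}
Repeated indices are never summed implicitly.

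\section{Reconstruction of the demixing map}\label{sec:rec}

The data are functions of $x$, so we first express \eqref{eq:lame} through the frame. Set
\[
D_i=e_i\cdot\nabla=H_i^{-1}\partial_i,\qquad h_i=\log H_i,\qquad \kappa_{ij}=D_jh_i=\beta_{ji}/H_i\quad(i\ne j).
\]
For distinct indices one obtains
\begin{gather}
D_ie_j=\kappa_{ij}e_i,\qquad D_ie_i=-\sum_{l\ne i}\kappa_{il}e_l,\qquad [D_i,D_j]=\kappa_{ij}D_i-\kappa_{ji}D_j,\label{eq:frame}\\
D_k\kappa_{ij}=\kappa_{ik}(\kappa_{kj}-\kappa_{ij}),\label{eq:L1}\\
D_j\kappa_{ij}+D_i\kappa_{ji}=-\kappa_{ij}^2-\kappa_{ji}^2-\sum_{l\ne i,j}\kappa_{il}\kappa_{jl}.\label{eq:L2}
\end{gather}

\subsection{Gradient system}

Let $\ell=\log p$, $\ell_i=\nabla\ell\cdot e_i$ and $\ell_{ij}=\nabla^2\ell(e_i,e_j)$. The second equation in \eqref{eq:main} reads $\ell=-\sum_lh_l$, so that
\begin{equation}\label{eq:hjj}
D_jh_j=-\ell_j-\sum_{l\ne j}\kappa_{lj}.
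\end{equation}
We apply $D_i$ to this identity, with $i\ne j$. By \eqref{eq:frame},
\[
D_i\ell_j=\ell_{ij}+\kappa_{ij}\ell_i,\qquad D_iD_jh_j=D_j\kappa_{ji}+\kappa_{ij}\kappa_{ji}-\kappa_{ji}D_jh_j .
\]
Substituting \eqref{eq:L1} and \eqref{eq:hjj} then gives
\begin{equation}\label{eq:P}
\begin{split}
D_i\kappa_{ij}+D_j\kappa_{ji}={}&-\ell_{ij}-\kappa_{ij}\ell_i-\kappa_{ji}\ell_j-2\kappa_{ij}\kappa_{ji}\\
&+\sum_{l\ne i,j}\big(\kappa_{li}\kappa_{lj}-\kappa_{li}\kappa_{ij}-\kappa_{lj}\kappa_{ji}\big).
\end{split}
\end{equation}
For each pair $\{i,j\}$, equations \eqref{eq:L1}, \eqref{eq:L2} and \eqref{eq:P} leave two first derivatives of $(\kappa_{ij},\kappa_{ji})$ undetermined. The system closes after further differentiation, provided that the quantities
\[
\mu_{ij}=\sum_{k\ne i,j}(\kappa_{ik}-\kappa_{jk})^2,\qquad i\ne j,
\]
do not vanish. Let $Z$ be the vector formed by $u$, the $h_i$, the entries of $E$, and all derivatives $D_{k_1}\cdots D_{k_r}\kappa_{ij}$ with $0\le r\le3$. Its value at a point depends on the derivatives of $u$ of order at most five.

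\begin{proposition}\label{prop:grad}
Let $d\ge3$. There is a rational map $F$, depending only on $d$ and having the $\mu_{ij}$ as its only denominators, such that every demixing satisfies
\begin{equation}\label{eq:grad}
\nabla Z=F(Z,\nabla\ell,\dots,\nabla^6\ell)
\end{equation}
at each point where all the $\mu_{ij}$ are positive.
\end{proposition}

\begin{proof}
Write $O_r$ for any universal polynomial in the $D$-derivatives of the $\kappa_{ij}$ of length at most $r$ and in the components of $\nabla\ell,\dots,\nabla^{r+3}\ell$ in the frame. By \eqref{eq:frame}, we have $D_kO_r=O_{r+1}$, and reordering a derivative of length $r$ of $\kappa_{ij}$ changes it by $O_{r-1}$.

Applying $D_i$ to \eqref{eq:P} and $D_j$ to \eqref{eq:L2}, and subtracting, we get
\begin{equation}\label{eq:wave}
(D_i^2-D_j^2)\kappa_{ij}=O_1 .
\end{equation}
Next put $Y_{ij}=D_i\kappa_{ij}$, so that $Y_{ij}+Y_{ji}=O_0$ by \eqref{eq:P}. For $k\ne i,j$, commuting $D_k$ with $D_i$ and using \eqref{eq:L1} yields
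\[
D_kY_{ij}=(\kappa_{kj}-\kappa_{ij})Y_{ik}-2\kappa_{ik}Y_{ij}+O_0 ,
\]
and the same holds with $i$ and $j$ exchanged. On the other hand, by \eqref{eq:L1} the derivative $D_k$ of the right-hand side of \eqref{eq:P} equals
\[
(\kappa_{kj}-\kappa_{ij})Y_{ki}+(\kappa_{ki}-\kappa_{ji})Y_{kj}+O_0 .
\]
We equate the two expressions for $D_k(Y_{ij}+Y_{ji})$ and divide by two:
\begin{equation}\label{eq:triple}
(\kappa_{jk}-\kappa_{ik})Y_{ij}+(\kappa_{ki}-\kappa_{ji})Y_{jk}+(\kappa_{ij}-\kappa_{kj})Y_{ki}=O_0 .
\end{equation}

Since $D_i\kappa_{jk}$ and $D_j\kappa_{ki}$ are $O_0$, both $D_iD_jY_{jk}$ and $D_iD_jY_{ki}$ are $O_2$. Applying $D_iD_j$ to \eqref{eq:triple} therefore leaves $(\kappa_{jk}-\kappa_{ik})D_i^2D_j\kappa_{ij}=O_2$. We multiply by $\kappa_{jk}-\kappa_{ik}$, sum over $k$ and differentiate once more, to find
\[
\mu_{ij}D_i^3D_j\kappa_{ij}=O_3,\qquad \mu_{ij}D_i^2D_j^2\kappa_{ij}=O_3 .
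\]
By \eqref{eq:wave}, every fourth derivative of $\kappa_{ij}$ in the directions $i,j$ equals one of these two derivatives up to $O_3$. A fourth derivative containing another direction is $O_3$ by \eqref{eq:L1}. Thus all fourth derivatives of $\kappa_{ij}$ have the form $O_3/\mu_{ij}$.

The derivatives of $E$ and $h_i$ are given by \eqref{eq:frame}, \eqref{eq:hjj} and the definition of $\kappa_{ij}$, while $\nabla u_i=\exp(-h_i)e_i$. Since $\nabla=\sum_ke_kD_k$, this proves \eqref{eq:grad}.
\end{proof}

The hypotheses under which \eqref{eq:grad} will be integrated are the following.

\begin{Assumptions}\label{hyp}
The dimension is $d\ge3$, the open set $U$ is connected, and $u$ is a demixing of $p$ on $U$ with $\mu_{ij}>0$ in $U$ for all $i\ne j$.
\end{Assumptions}

\subsection{The invertibility condition}

Consider a coordinate surface along which only $s_i$ and $s_j$ vary. By \eqref{eq:frame}, its principal curvatures relative to the normal $e_k$ are $\kappa_{ik}$ and $\kappa_{jk}$, up to a common sign. Thus $\mu_{ij}>0$ says that this surface has no umbilic point. The condition is open in the $C^2$ topology and does not depend on the source laws. It holds for confocal ellipsoidal coordinates. There $H_i^2$ is the product of $\prod_{k\ne i}(s_i-s_k)$ with a function of $s_i$, so that $\kappa_{ik}=1/(2H_k(s_k-s_i))$.

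When $d=2$ the sum defining $\mu_{12}$ is empty, and no closed system exists.

\begin{proposition}\label{prop:plane}
Let $p$ be smooth and positive near $x_0\in\R^2$, and let $\gamma$ be a smooth regular curve with $\gamma(0)=x_0$. Then $p$ has a demixing near $x_0$ whose inverse $g$ satisfies $g(s_1,0)=\gamma(s_1)$. In particular no planar model is identifiable from local data.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. For unknowns $(g,r,\theta)$ put $w=\exp(r+\mathrm i\theta)$ and $\tau=\exp(-2r)/p(g)$, and consider
\[
\partial_2g=\mathrm i\tau w,\qquad \partial_2r=-\tau\,\partial_1\theta,\qquad \partial_2\theta=-\tau\big(\partial_1r+\nabla\ell(g)\cdot w\big),
\]
with $g=\gamma$ and $w=\gamma'$ at $s_2=0$. This quasilinear system is symmetric hyperbolic, so it has a smooth local solution \cite[Chapter 16]{Taylor}. The difference $z=\partial_1g-w$ satisfies $\partial_2z=-\mathrm i\tau w\,(\nabla\ell(g)\cdot z)$ and vanishes initially, hence identically. The columns $w$ and $\mathrm i\tau w$ of $Dg$ are then orthogonal, and $\det Dg=1/p(g)$. The last assertion follows because the direction of $\gamma'(0)$ is arbitrary.
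\end{proof}

Take two curves with contact of infinite order, and append $d-2$ Cartesian coordinates to the resulting demixings. This shows that the next theorem fails in every dimension if the condition on the $\mu_{ij}$ is dropped.

\section{Integration along curves and stability estimate}\label{sec:ode}

Along a curve $\gamma$, the system \eqref{eq:grad} is an ordinary differential equation for $Z\circ\gamma$. Only the reference demixing needs to satisfy the invertibility condition.

\begin{theorem}\label{thm:ode}
Let Assumptions \ref{hyp} hold, let $x_0\in U$ and let $K\subset U$ be compact. There are $C,\epsilon_0>0$ with the following property. If $v$ is a demixing of a density $q$ on $U$, with associated vector $Z'$, and if
\[
\epsilon:=|Z(x_0)-Z'(x_0)|+\|p-q\|_{C^6(U)}\le\epsilon_0,
\]
then $\|u-v\|_{C^1(K)}\le C\epsilon$. In particular, a demixing of $p$ that agrees with $u$ to order five at one point equals $u$ in $U$.
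\end{theorem}

\begin{proof}
The points of $K$ can be joined to $x_0$ by curves of bounded length within a compact set $K'\subset U$. On $K'$ the functions $p$ and $\mu_{ij}$ are bounded below. Hence $F$ is defined and has bounded derivatives within a fixed distance of the values of $(Z,\nabla\ell,\dots,\nabla^6\ell)$ on $K'$.

Follow one of these curves, parametrized by arclength. As long as $|Z-Z'|$ stays below a fixed threshold, Proposition \ref{prop:grad} applies to $v$ as well, and
\[
\Big|\frac{\td}{\td t}(Z-Z')\Big|\le C|Z-Z'|+C\epsilon .
\]
Gronwall's lemma gives $|Z-Z'|\le C\epsilon$. For small $\epsilon_0$ the threshold is therefore never reached. Finally, $u$ and $Du$ are smooth functions of $Z$.
\end{proof}

For models that are regular up to the boundary, the initial value can be read from a corner of the support. The reason is Dupin's classical observation that coordinate lines are lines of curvature.

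\begin{corollary}\label{cor:corner}
Let $d\ge3$ and let $f\in\cM$ satisfy $\mu_{ij}>0$ on $f(\overline Q)$ for all $i\ne j$. If $g\in\cM$ generates the same law, then $g=f\circ\sigma$ for a symmetry $\sigma$ of the cube.
\end{corollary}

\begin{proof}
The supports coincide, so $g^{-1}\circ f$ is a diffeomorphism of $\overline Q$ and permutes its faces. After composing $g$ with a symmetry, we may assume that it preserves each facet $\{s_k=0\}$. Let $E'$ be the frame of $g^{-1}$. On the image of that facet, $e_k$ and $e'_k$ are both the inward unit normal. In particular $E=E'$ at $x_0=f(0)$.

Let $\Sigma_{ij}$ be the image of the face on which $s_k=0$ for all $k\ne i,j$. The tangential derivative of $e_k=e_k'$ along $\Sigma_{ij}$ is diagonal in both bases $(e_i,e_j)$ and $(e'_i,e'_j)$. At each point its eigenvalues are distinct for some $k$. By continuity from $x_0$, we get $E=E'$ on $\Sigma_{ij}$.

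Use Cartesian coordinates $y$ centred at $x_0$ along $E(x_0)$. Suppose that the Taylor series of $E\trsp E'-I$ has a lowest nonzero homogeneous term $R$, which is then skew-symmetric. Both frames satisfy $e_j\cdot D_ke_i=0$ for distinct indices, and comparing lowest order terms gives $\partial_{y_k}R_{ij}=0$. Thus $R_{ij}$ depends on $y_i,y_j$ only. It vanishes on the quadrant tangent to $\Sigma_{ij}$, so $R=0$, a contradiction.

The frames therefore agree to infinite order at $x_0$. As the densities agree too, there is $T\in\cT$ such that $f^{-1}$ and $Tg^{-1}$ have the same vector $Z$ at $x_0$. The proof of Theorem \ref{thm:ode} applies to curves in $f(\overline Q)$ starting at $x_0$, and gives $f^{-1}=Tg^{-1}$. In particular $T$ preserves the cube.
\end{proof}

\section{Compatibility conditions and generic identifiability}\label{sec:generic}

We now dispense with both the initial value and the boundary. From here on $d\ge3$, and we set
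\[
c=\binom d2,\qquad N=6c=3d(d-1),\qquad n_m=cm+d,\qquad n=\sum_{m=1}^Nn_m .
\]
The \emph{jet} $j_xu$ is the Taylor polynomial of degree $N$ of $y\mapsto u(x+y)-u(x)$. We show that jets which admit a second frame depend on at most $n-3c$ parameters, while every model in $\cM$ can be deformed so that its jets move in $n$ directions.

We use the following properties of semialgebraic sets \cite[Chapters 2 and 9]{BCR}. Such a set is a finite disjoint union of connected semialgebraic analytic manifolds. Its closure and its linear images are semialgebraic and have no larger dimension, and the points added by taking the closure form a set of smaller dimension. If a semialgebraic map $A\to A'$ has fibres of dimension at most $k$, then $\dim A\le\dim A'+k$.

\subsection{Jets admitting a second frame}

Given a constant orthonormal frame $E$, let $y$ be the associated Cartesian coordinates. Denote by $\cS_m(E)$ the space of homogeneous polynomial vector fields $\xi$ of degree $m\ge1$ such that
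\begin{equation}\label{eq:symbol}
\partial_{y_i}\xi_j+\partial_{y_j}\xi_i=0\qquad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:symbol}
{\rm(i)} The space $\cS_m(E)$ has dimension $n_m$. A basis is formed by
\begin{equation}\label{eq:basis}
\nabla y_i^{m+1}\quad(1\le i\le d),\qquad y_i^a\nabla y_j^b-y_j^b\nabla y_i^a\quad(i<j,\ a,b\ge1,\ a+b=m+1).
\end{equation}
{\rm(ii)} If $E$ and $E'$ do not have the same axes and $m\ge2$, then
\[
\dim\big\{(\xi,\eta)\in\cS_m(E)\times\cS_m(E'):\ \dv\xi=\dv\eta\big\}\le n_m+3c-m .
\]
\end{lemma}

\begin{proof}
(i) For distinct $i,j,k$, three applications of \eqref{eq:symbol} give $\partial_{y_j}\partial_{y_k}\xi_i=-\partial_{y_j}\partial_{y_k}\xi_i$. Hence $\xi_i$ contains only $y_i^m$ and monomials $y_i^{a-1}y_j^b$ with $j\ne i$ and $a,b\ge1$. Equation \eqref{eq:symbol} then amounts to one relation between the coefficient of $y_i^{a-1}y_j^b$ in $\xi_i$ and that of $y_i^ay_j^{b-1}$ in $\xi_j$. This yields \eqref{eq:basis}.

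(ii) By (i), $\cS_m(E)$ is spanned by the fields $(\partial_{y_j}\phi)e_j-(\partial_{y_i}\phi)e_i$, with $\phi(y_i,y_j)$ homogeneous of degree $m+1$. The divergence of such a field is $(\partial_{y_j}^2-\partial_{y_i}^2)\phi$, which is an arbitrary homogeneous polynomial of degree $m-1$ in $y_i,y_j$. Thus $\dv$ maps $\cS_m(E)$ onto the span $\cP$ of the monomials of degree $m-1$ involving at most two coordinates. We have $\dim\cP=c(m-2)+d=n_m-2c$, so the kernel has dimension $2c$. With $\cP'$ defined likewise for $E'$, the dimension to be estimated is $4c+\dim(\cP\cap\cP')$.

Since $d\ge3$, each axis is the intersection of two coordinate planes. Consequently some coordinate plane $\Pi$ of $E$ is not a coordinate plane of $E'$. For each of the $c$ coordinate planes of $E'$, choose a vector orthogonal to it but not to $\Pi$. Let $L$ be the product of the $c$ corresponding directional derivatives.

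The operator $L$ annihilates $\cP'$. On polynomials in the two coordinates of $\Pi$, each factor of $L$ is a nonzero directional derivative, and so maps each degree onto the next lower one. Hence $L$ has rank at least $m-c$ on $\cP$. It follows that $\dim(\cP\cap\cP')\le n_m-2c-(m-c)$, as required.
\end{proof}

For $m\ge1$ let $\cJ_m$ be the set of polynomial maps $P:\R^d\to\R^d$ of degree at most $m$ such that $P(0)=0$, $DP(0)$ is invertible and $\nabla P_i\cdot\nabla P_j=O(|y|^m)$ for $i\ne j$. The frame and axes of $P$ are those defined by $DP(0)$. Let $\mathcal D_m$ be the set of pairs $(P,P')\in\cJ_m^2$ that do not have the same axes and satisfy
\[
(\det DP)^2-(\det DP')^2=O(|y|^m).
\]
These sets are semialgebraic. We define the \emph{exceptional set} $\cB$ as the closure of the projection of $\mathcal D_N$ on its first factor. It depends only on $d$.

\begin{proposition}\label{prop:count}
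One has $\dim\cJ_N\le n$ and $\dim\cB\le n-3c<n-d$. If $u$ and $v$ are $C^N$ demixings of the same density near $x$ and $j_xu\notin\cB$, then they have the same axes at $x$.
\end{proposition}

\begin{proof}
The last statement holds because otherwise $(j_xu,j_xv)\in\mathcal D_N$.

An invertible matrix with orthogonal rows is given by a frame and $d$ lengths. Hence $\dim\cJ_1=n_1$ and $\dim\mathcal D_1\le2n_1-1\le n_1+3c-1$, where we used $d\le c$.

For $m\ge2$, truncation maps $\cJ_m$ to $\cJ_{m-1}$ and $\mathcal D_m$ to $\mathcal D_{m-1}$. Fix the lower order terms, and write the terms of degree $m$ as $DP(0)\xi$ and $DP'(0)\eta$. The remaining equations are those of degree $m-1$, and they are affine in $(\xi,\eta)$. Up to nonzero factors, their linear parts are \eqref{eq:symbol} for $\xi$ in the frame of $P$, the same for $\eta$ in the frame of $P'$, and $\dv\xi-\dv\eta$. By Lemma \ref{lem:symbol}, the fibres of the two truncations have dimension at most $n_m$ and $n_m+3c-m$ respectively. Summing over $m$ gives $\dim\cJ_N\le n$ and
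\[
\dim\cB\le\dim\mathcal D_N\le n+3cN-\tfrac12N(N+1)=n-3c. \qedhere
\]
\end{proof}

\subsection{Deformations of a model}

The orthogonality constraint is itself a system of partial differential equations, so models cannot be perturbed freely. We build perturbations from \emph{adapted} functions, by which we mean functions on $\Omega$ whose Hessian is diagonal in the frame of $f^{-1}$. The next lemma is a form of Darboux's existence theorem. We include a proof since the solution is needed on the whole cube.

\begin{lemma}\label{lem:adapted}
Let $f\in\cM$ and $x\in\overline\Omega$, and let $y$ be Cartesian coordinates centred at $x$ along $E(x)$. For each $i$ and each integer $a\ge1$ there is an adapted $\varphi\in C^\infty(\overline\Omega)$ with $\varphi=y_i^a+O(|y|^{a+1})$.
\end{lemma}

\begin{proof}
Translate the coordinates $s$ so that $x=f(0)$. By \eqref{eq:lame}, a function $\varphi$ is adapted if and only if the functions $\psi_j=D_j\varphi$ satisfy
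\begin{equation}\label{eq:darboux}
\partial_k\psi_j=\beta_{jk}\psi_k\qquad(j\ne k).
\end{equation}
Conversely, \eqref{eq:darboux} makes the form $\sum_jH_j\psi_j\,\td s_j$ closed, so every solution comes from an adapted function.

We solve \eqref{eq:darboux} with $\psi_j$ equal to a given smooth function $g_j$ on the $j$-th axis. Let $s^{j,t}$ be obtained from $s$ by multiplying all coordinates except $s_j$ by $t$, and consider
\[
\psi_j(s)=g_j(s_j)+(V\psi)_j(s),\qquad (V\psi)_j(s)=\int_0^1\sum_{k\ne j}s_k\,(\beta_{jk}\psi_k)(s^{j,t})\,\td t .
\]
Denote by $[\psi]_r$ the supremum of the derivatives of order $r$, weighted by $\exp(-\lambda\sum_k|s_k|)$. Since $b\int_0^1\exp(\lambda b(t-1))\,\td t\le1/\lambda$ for $b\ge0$, we have
\[
[V\psi]_r\le C_r\lambda^{-1}[\psi]_r+C_r\sum_{r'<r}[\psi]_{r'},
\]
with $C_r$ independent of $\lambda$. For any $r_0$, the operator $V$ is thus a contraction in the norm $\sum_{r\le r_0}\varepsilon^r[\psi]_r$ when $\varepsilon$ is small and $\lambda$ is large. The integral equation therefore has a unique continuous solution, and this solution is smooth.

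Put $\Delta_{jk}=\partial_k\psi_j-\beta_{jk}\psi_k$. By \eqref{eq:lame}, for distinct indices,
\[
\partial_k(\beta_{jl}\psi_l)-\partial_l(\beta_{jk}\psi_k)=\beta_{jl}\Delta_{lk}-\beta_{jk}\Delta_{kl}.
\]
Differentiating the integral equation, as in the proof of the Poincar\'e lemma, we get
\[
\Delta_{jk}(s)=\int_0^1t\sum_{l\ne j,k}s_l\,(\beta_{jl}\Delta_{lk}-\beta_{jk}\Delta_{kl})(s^{j,t})\,\td t .
\]
Hence $[\Delta]_0\le C\lambda^{-1}[\Delta]_0$, so $\Delta=0$ and \eqref{eq:darboux} holds.

Now take $g_i=s_i^{a-1}$ and $g_j=0$ for $j\ne i$. By \eqref{eq:darboux}, the $j$-th component of the lowest homogeneous Taylor term of $\psi$ depends on $s_j$ only. Therefore $\psi_j=\delta_{ij}s_i^{a-1}+O(|s|^a)$. The corresponding function $\varphi$ with $\varphi(x)=0$ has the required form after multiplication by a constant.
\end{proof}

Let $\varphi=(\varphi_1,\dots,\varphi_r)\trsp$ be a list of adapted functions, and let $G$ be the $d\times r$ matrix with columns $\nabla\varphi_a$. The Hessians of the $\varphi_a$ commute, so the matrix of one-forms $G\trsp\td G$ is closed. As $\Omega$ is simply connected, there is a matrix function $W$ with
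\[
\td W=G\trsp\td G,\qquad W+W\trsp=G\trsp G .
\]
The second identity is arranged by the choice of the integration constant. For a constant skew-symmetric $r\times r$ matrix $A$, the vectorial Ribaucour transformation \cite{LM,DFT} can be written as
\begin{equation}\label{eq:rib}
R_A(x)=x-GM\varphi,\qquad M=(I+AW)^{-1}A .
\end{equation}

\begin{lemma}\label{lem:rib}
Wherever $I+AW$ is invertible, the Jacobian of $R_A\circ f$ has orthogonal columns. Moreover,
\begin{equation}\label{eq:velocity}
\frac{\td}{\td t}\Big|_{t=0}R_{tA}=\sum_{a<b}A_{ab}\,(\varphi_a\nabla\varphi_b-\varphi_b\nabla\varphi_a).
\end{equation}
\end{lemma}

\begin{proof}
From $\td M=-MG\trsp(\td G)M$ and $\td\varphi=G\trsp\td x$ we obtain
\[
DR_A=(I-GMG\trsp)\Big(I-\sum_a(M\varphi)_a\nabla^2\varphi_a\Big).
\]
The second factor is diagonal in the frame $E$. The first is an orthogonal matrix, because $M+M\trsp=MG\trsp GM\trsp$. To check this identity, multiply it by $I+AW$ on the left and by $(I+AW)\trsp$ on the right: both sides become $A(W+W\trsp)A\trsp$. The vectors $DR_A\,e_i$ are therefore mutually orthogonal. Finally, the derivative in \eqref{eq:velocity} is $-GA\varphi$.
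\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:generic}
Let $d\ge3$.
\begin{enumerate}[label={\rm(\roman*)},noitemsep,topsep=2pt]
\item Any model $f$ such that $j_xf^{-1}\notin\cB$ for a dense set of points $x\in\Omega$ is identifiable from local data.
\item The set of $f\in\cM$ such that $j_xf^{-1}\notin\cB$ for all $x\in f(\overline Q)$ is open and dense in $\cM$. Each of its elements is identifiable, and identifiable from local data.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:count}, any demixing of $p$ has the same axes as $f^{-1}$ on a dense subset of its domain. By continuity the axes agree everywhere, and Lemma \ref{lem:axes}(i) applies.

(ii) Identifiability follows from (i) and Lemma \ref{lem:axes}(ii). The set is open because $\cB$ is closed and $\overline Q$ is compact.

To prove density, fix $f\in\cM$ and let $u=f^{-1}$. Take a finite list of adapted functions in $C^\infty(\overline\Omega)$. For small $A$, the map $R_A\circ f$ belongs to $\cM$ by Lemma \ref{lem:rib}, and it tends to $f$ as $A\to0$. The jets of its inverse are the values of the smooth map
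\[
\cF(A,x)=j_{R_A(x)}\big(u\circ R_A^{-1}\big),\qquad x\in\overline\Omega .
\]
If $w$ denotes the field \eqref{eq:velocity}, the derivative of $\cF(\cdot,x)$ at $0$ in the direction $A$ is the Taylor polynomial of
\begin{equation}\label{eq:dF}
y\mapsto Du(x+y)\big(w(x)-w(x+y)\big).
\end{equation}

Suppose that the span of the list contains the constant $1$ and the functions of Lemma \ref{lem:adapted} at $x$, for all $i$ and all $a\le N+1$. Let $\xi$ be any of the fields \eqref{eq:basis} with $m\le N$. By \eqref{eq:velocity} we can choose $A$ so that $w(x+y)=\xi(y)+O(|y|^{m+1})$. The lowest term of \eqref{eq:dF} is then $-Du(x)\xi$. The $n$ polynomials obtained in this way are linearly independent, so
\begin{equation}\label{eq:rank}
\operatorname{rank}\partial_A\cF(0,x)\ge n .
\end{equation}
This inequality persists at nearby points and when the list is enlarged. By compactness there is a single finite list for which $\partial_A\cF(A,x)$ has rank at least $n$ for all $x\in\overline\Omega$ and all small $A$.

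Let $k$ be the dimension of the space of matrices $A$, and extend $\cF$ smoothly across $\partial\Omega$. Near each $(A,x)$ there is a linear map $\Lambda$ into $\R^n$ such that $\Lambda\circ\cF$ is a submersion. By Proposition \ref{prop:count}, $\Lambda(\cB)$ is a finite union of manifolds of codimension greater than $d$. It follows that $\cF^{-1}(\cB)$ is covered by countably many manifolds of dimension less than $k$. Its projection on the variable $A$ has measure zero. Thus $R_A\circ f$ has the required property for almost every small $A$.
\end{proof}

\begin{remark}
Regularity at the boundary is not essential. Equip the set of all models with the topology of $C^\infty$ convergence on compact subsets of $Q$. Composing with homotheties that shrink the cube shows that $\cM$ is dense in it. The models whose inverse has no jet in $\cB$ therefore form a dense $G_\delta$ set, and all of them are identifiable from local data.
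\end{remark}

\section{Stability of the reconstruction with noisy data}\label{sec:stab}

We now show that one generic jet supplies the initial value of the gradient system, with Lipschitz dependence on the density.

For $P\in\cJ_N$, let $\rho(P)$ be the Taylor polynomial of degree $N-1$ of $(\det DP)^2$. There is a closed semialgebraic set $\cC\supset\cB$ of dimension less than $n$ such that $\cJ_N\setminus\cC$ is a manifold on which $\rho$ has locally constant rank. Indeed, decompose $\cJ_N$ into connected semialgebraic analytic manifolds. Add to $\cB$ those of dimension less than $n$, the frontiers of the others, and the subsets of the others where the rank of $\rho$ is not maximal. Then take the closure.

\begin{theorem}\label{thm:stab}
Let Assumptions \ref{hyp} hold and suppose that $j_{x_0}u\notin\cC$ at one point $x_0\in U$. For every compact $K\subset U$ and every $M_0>0$ there is $C>0$ such that
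\begin{equation}\label{eq:stab}
\inf_{T\in\cT}\|u-Tv\|_{C^1(K)}\le C\,\|p-q\|_{C^{N+3}(U)}
\end{equation}
for every demixing $v$ of a density $q$ on $U$ with $\|v\|_{C^{N+1}(U)}\le M_0$.
\end{theorem}

\begin{proof}
Let $\epsilon=\|p-q\|_{C^{N+3}(U)}$. Because of the bound on $v$, it suffices to treat small $\epsilon$.

Let $\mathcal W$ be a small neighbourhood of $j_{x_0}u$ in $\cJ_N\setminus\cC$. Two elements of $\mathcal W$ with the same image under $\rho$ have the same axes, since $\mathcal W$ does not meet $\cB$. Being close, they have the same frame. By the constant rank theorem, after shrinking $\mathcal W$, the frame of $P\in\mathcal W$ equals $\Phi(\rho(P))$. Here $\Phi$ is a smooth map with bounded derivatives on a ball containing $\rho(\mathcal W)$.

We claim that, for small $\epsilon$, there is $T\in\cT$ with $j_{x_0}(Tv)\in\mathcal W$. Otherwise take a sequence $v_k$ of counterexamples with $\epsilon_k\to0$. Choose a ball $B\Subset U$ about $x_0$ on which the jets of $u$ avoid $\cB$. A subsequence of $v_k$ converges in $C^N(\overline B)$ to a $C^N$ demixing $v_\infty$ of $p$. Proposition \ref{prop:count} and Lemma \ref{lem:axes}(i) give $Tv_\infty=u$ on $B$ for some $T\in\cT$. Then $j_{x_0}(Tv_k)\to j_{x_0}u$ along the subsequence, a contradiction.

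Replace $v$ by $Tv$. At all points near $x_0$, the frames of $u$ and $v$ are obtained by applying $\Phi$ to the Taylor polynomials of degree $N-1$ of $p^2$ and $q^2$. Differentiating these formulae shows that the derivatives of the two frames at $x_0$, up to order four, differ by at most $C\epsilon$. By \eqref{eq:frame}, the same is true of the $\kappa_{ij}$ and their derivatives up to order three.

A further element of $\cT$, which leaves the frame unchanged, makes $v(x_0)=u(x_0)$ and $|\nabla v_i(x_0)|=|\nabla u_i(x_0)|$ for $i<d$. By \eqref{eq:main}, the two lengths for $i=d$ then differ by at most $C\epsilon$. Thus $|Z(x_0)-Z'(x_0)|\le C\epsilon$, and Theorem \ref{thm:ode} gives \eqref{eq:stab}.
\end{proof}

\begin{remark}
The models $f\in\cM$ with all $\mu_{ij}>0$ on $f(\overline Q)$ form a nonempty open set. Theorem \ref{thm:stab} applies, with $U=\Omega$, to an open and dense subset of it. Indeed, at a fixed point $x_0$, \eqref{eq:rank} and $\dim\cC<n$ give $\cF(A,x_0)\notin\cC$ for almost every small $A$.
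\end{remark}

A measured density is usually accurate in a weak norm only. An a priori smoothness bound then serves as the regularization.

\begin{corollary}
Let $u$ and $K$ be as in Theorem \ref{thm:stab}, with $\|u\|_{C^{r+1}(U)}\le M_0$ for an integer $r>N+3$. Suppose that $\|p_\delta-p\|_{L^\infty(U)}\le\delta\le1$. Let $v$ be any demixing on $U$ with $\|v\|_{C^{r+1}(U)}\le M_0$ whose density $q$ satisfies $\|q-p_\delta\|_{L^\infty(U)}\le\delta$. Then, with $C$ independent of $\delta$ and $v$,
\[
\inf_{T\in\cT}\|u-Tv\|_{C^1(K)}\le C\,\delta^{1-(N+3)/r}.
\]
\end{corollary}

\begin{proof}
Choose a smooth connected open set $U'\Subset U$ containing $K$ and $x_0$. The difference $p-q$ is bounded in $C^r(U')$ and is at most $2\delta$ in $L^\infty(U')$. Interpolation bounds its $C^{N+3}(U')$ norm by $C\delta^{1-(N+3)/r}$, and Theorem \ref{thm:stab} applies on $U'$.
\end{proof}

\section{Examples with full support}\label{sec:example}

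Formula \eqref{eq:rib} also yields identifiable mixtures whose support carries no information. Take the Cartesian frame and the list formed by the constant $1$ and the functions
\[
x_i^a\exp(-x_i^2),\qquad 1\le i\le d,\quad 0\le a\le N+1 .
\]
These are adapted, since each depends on one variable. Set $W_{ab}=\int_{-\infty}^{x_i}\varphi_a'\varphi_b''$ when $\varphi_a$ and $\varphi_b$ depend on the same variable $x_i$, and $W_{ab}=0$ otherwise. All these functions are bounded together with their derivatives. Hence there is $a_0>0$ such that $\|DR_A-I\|\le1/2$ on $\R^d$ for $|A|<a_0$. For such $A$, the map $R_A$ is a diffeomorphism of $\R^d$ with orthogonal Jacobian columns.

\begin{proposition}\label{prop:example}
Let $d\ge3$ and let $\tilde S$ have independent components with smooth positive densities on $\R$. For almost every skew-symmetric $A$ with $|A|<a_0$, the mixture $R_A(\tilde S)$ is identifiable, and identifiable from local data.
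\end{proposition}

\begin{proof}
Let $f:Q\to\R^d$ be the product of the quantile functions, so that the model in question is $R_A\circ f$. Fix $x\in\R^d$. For each $i$ and $a\le N+1$, the span of our list contains a function with leading term $y_i^a$ at $x$. Thus \eqref{eq:rank} holds.

The map $\cF(\cdot,x)$ is real analytic on the ball $|A|<a_0$. Its composition with a suitable linear map into $\R^n$ is a submersion at $0$, hence outside a closed null set. Since $\dim\cB<n$, we have $\cF(A,x)\notin\cB$ for almost every $A$. For almost every $A$ this holds at all $x\in\mathbb Q^d$ simultaneously. The set $R_A(\mathbb Q^d)$ is dense, so Theorem \ref{thm:generic}(i) and Lemma \ref{lem:axes}(ii) apply.
\end{proof}

For standard Gaussian sources, the model with $A=0$ is not identifiable because its law is rotation invariant. Proposition \ref{prop:example} shows that arbitrarily small nonlinear perturbations remove this ambiguity.

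\section{Conclusion}

We have studied independent mechanism analysis as an inverse problem whose internal measurement is the observed density. For $d\ge3$ the results are:
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item A closed gradient system for the demixing map, valid wherever no coordinate surface has an umbilic point.
\item Uniqueness for every model satisfying this condition, given finitely many values at one point, or within the class of models regular up to the boundary.
\item Global identifiability for an open and dense set of models, from the density on any open subset of the support.
\item Generic Lipschitz stability under the curvature condition, with a convergence rate for noisy densities.
\item Identifiable mixtures with full support, for arbitrary smooth positive source densities.
\end{enumerate}

Several questions remain. We have bounded the dimension of $\cB$ without computing its equations, and the order $N=3d(d-1)$ is probably far from optimal. In the plane, Proposition \ref{prop:plane} excludes identification from local data, but it does not decide generic identifiability from the entire law. Finally, mixtures into a space of dimension larger than $d$, as considered in \cite{Ghosh}, lead to orthogonal coordinates on a curved manifold and are not covered here.

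\end{document}
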